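\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}

\title[Surfaces expanding by non-concave speeds]{A short proof of convergence for surfaces expanding by non-concave speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse curvature flow, convex surface, space form, pinching.}
\subjclass[2020]{53E10, 35K55}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Li, Wang and Wei on convex surfaces in $\mathbb{R}^3$, $\mathbb{H}^3$ and $\Sp^3$ expanding with speed $F^{-\alpha}$, where $F$ is increasing and homogeneous of degree one but need not be concave. The pinching ratio and the extrema of $F$ satisfy a system of ordinary differential inequalities, from which we obtain the curvature bounds in $\mathbb{R}^3$ and the sharp decay in $\mathbb{H}^3$. In $\mathbb{H}^3$ a change of time reduces the asymptotics to a regular problem on a finite interval, and also produces non-round limits. In $\Sp^3$ one integral estimate replaces blow-up and linearization.
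\end{abstract}

\maketitle

\section{Introduction}

Write $\mathbb{R}^3(\kappa)$ for $\mathbb{R}^3$, $\Sp^3$ or $\mathbb{H}^3$ according as $\kappa=0$, $1$ or $-1$. Starting from a smooth, closed, strictly convex surface $M_0\subset\mathbb{R}^3(\kappa)$, we study the surfaces $M_t=X(M,t)$ determined by
\begin{equation}\label{flow}
\partial_tX=F(\lambda_1,\lambda_2)^{-\alpha}\,\nu ,
\end{equation}
where $\lambda_1,\lambda_2$ are the principal curvatures and $\nu$ is the outward normal.

\begin{assump}\label{ass}
The function $F:(0,\infty)^2\to(0,\infty)$ is smooth, symmetric and homogeneous of degree one, with $\partial F/\partial\lambda_i>0$ and $F(1,1)=2$. The exponent satisfies $0<\alpha\le1$, and $\alpha=1$ if $\kappa=1$.
\end{assump}

The assumption is in force throughout. Let $[0,T)$ be the maximal interval on which there is a smooth strictly convex solution. Let $u(\cdot,t):\Sp^2\to(0,\infty)$ be the radial function of $M_t$ about an enclosed point. The next three theorems are the main results of Li, Wang and Wei \cite{LWW}.

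\begin{thm}\label{thmE}
In $\mathbb{R}^3$ we have $T=\infty$. There are $\delta>0$ and a spherical solution of radius $\rho(t)\to\infty$ such that $\|u/\rho-1\|_{C^k(\Sp^2)}\le C_k\rho^{-\delta}$ for every $k$. Thus $M_t/\rho$ converges smoothly to the unit sphere, exponentially in the rescaled time $\log\rho$.
\end{thm}

\begin{thm}\label{thmH}
In $\mathbb{H}^3$ we have $T=\infty$ and $|\lambda_i-1|\le Ce^{-2^{1-\alpha}t}$. As $t\to\infty$, the function $u-2^{-\alpha}t$ converges in $C^\infty(\Sp^2)$ to a smooth function.
\end{thm}

\begin{thm}\label{thmS}
In $\Sp^3$ we have $T<\infty$, and $M_t$ converges to an equator. In polar coordinates about the pole of that equator there is $\delta>0$ such that, for every $k$ and all $t$ near $T$,
\[
\Big\|\frac{\pi/2-u}{\sqrt{T-t}}-1\Big\|_{C^k(\Sp^2)}\le C_k(T-t)^\delta .
\]
Thus the rescaled surfaces converge smoothly to the unit sphere, exponentially in the rescaled time $-\log\sqrt{T-t}$.
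\end{thm}

Under concavity or inverse concavity conditions on $F$, results of this kind are due to Urbas \cite{U} and Gerhardt \cite{G90,G14} in Euclidean space. The hyperbolic case was treated by Gerhardt \cite{G11} and Scheuer \cite{Sch}, and the spherical case by Gerhardt \cite{G15} and Makowski--Scheuer \cite{MS}. See also Wei \cite{Wei}. Andrews \cite{A04,A10} discovered that contracting surfaces need no such condition, and \cite{LWW} carries his pinching estimate over to \eqref{flow}.

After pinching, the proofs in \cite{LWW} follow three separate routes. In $\mathbb{R}^3$ they use the estimates of \cite{G14} and Alexandrov reflection. In $\mathbb{H}^3$ they use the successive decay estimates of \cite{Sch}, for derivatives of all orders. In $\Sp^3$ they use \cite{MS}, the dual flow of \cite{G15} and McCoy's convergence theorem \cite{Mc}, together with a blow-up argument, Hamilton's compactness theorem for pinched hypersurfaces, and linearization. None of these convergence results or arguments is needed here. Our analytic inputs are the general parabolic estimates stated in \S\ref{sec:reg}, on which \cite{LWW} also relies, directly or through its references.

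The proof begins with a short derivation of the pinching inequality. We write the speed as a power of one principal curvature times a function of the pinching ratio. The inequality then reduces to the Gauss--Codazzi identity. Combined with the equation for $F$, it gives ordinary differential inequalities for three functions of time. These control the curvature in $\mathbb{R}^3$ and $\mathbb{H}^3$ before anything is known about the position of the surface. The position is recovered by integrating the speed. (For other comparisons of surface flows with an ODE, see Guilfoyle--Klingenberg \cite{GK}.) In $\mathbb{H}^3$ we next use $-e^{-2^{1-\alpha}t}$ as the time variable. The equation stays uniformly parabolic up to the final time, so the limit is smooth by ordinary regularity theory.

In $\Sp^3$ we bound the speed by the method of Andrews \cite{A94,A10}, which combines a width estimate, Tso's trick \cite{Tso} and the Harnack inequality. We apply it to the polar body, as suggested by Gerhardt's duality \cite{G15}. Exponential convergence then comes from integrating the pinching inequality. This step is a reduced form of Huisken's $L^p$ estimate \cite{Hu}, which Andrews, Langford and McCoy \cite{ALM} extended to non-concave surface flows. No Stampacchia iteration is required.

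The change of time also gives a brief proof of the following.

\begin{thm}\label{thmN}
For every $F$ and $\alpha\in(0,1]$ there is a strictly convex $M_0\subset\mathbb{H}^3$ for which the rescaled induced metrics $e^{-2^{1-\alpha}t}g_t$ converge to a metric on $\Sp^2$ that is not round.
\end{thm}

This contains \cite[Theorem 1.4]{LWW}, where $F=H$ and $\alpha<1$. As there, and in the earlier work of Neves \cite{Ne} and Hung--Wang \cite{HW}, we start the flow far from the origin. Pipoli \cite{Pi} gives further examples of this type.

\section{Notation and preliminaries}

Put $f=F/2$ and $\Psi=f^{-\alpha}$. \emph{From now on $t$ denotes $2^{-\alpha}$ times the original time}, so that $\partial_tX=\Psi\nu$ and $f(1,1)=1$. The positive constants $c,C,\delta$ depend on $F$, $\alpha$ and $M_0$, and may change from line to line. We write $A\asymp B$ for $cB\le A\le CB$.

Maxima and minima are taken over $M_t$. They are locally Lipschitz in $t$. Differential inequalities for them hold almost everywhere, with the right side evaluated at an extremal point.

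\subsection{Evolution equations}
Let $g,h,\W,\nabla$ be the metric, second fundamental form, Weingarten map and connection of $M_t$. Let $H=\operatorname{tr}\W$, and let $\mathring h$ be the trace-free part of $h$. Denote the principal curvatures by $a\le b$, and set
\[
w=\log(b/a),\qquad \bar w=\max w,\qquad P=f^{-2}(\dot f^1a^2+\dot f^2b^2),\qquad Q=\dot f^1+\dot f^2 .
\]
Here $\dot f^i$ are the partial derivatives of $f$ at $(a,b)$. We write $\dot f^{ij}$ for the derivatives of $f$ as a function of $\W$.

The functions $P$ and $Q$ are positive, symmetric and homogeneous of degree zero, and equal $1$ at umbilics. They are therefore smooth even functions of $\log(\lambda_2/\lambda_1)$. So wherever $w$ is bounded,
\begin{equation}\label{PQ}
a\asymp b\asymp f,\qquad \dot f^i\asymp P\asymp Q\asymp1,\qquad P=1+O(w^2),\qquad Q=1+O(w^2).
\end{equation}
The variation formula $\partial_t\W=-\nabla^2\Psi-\Psi(\W^2+\kappa I)$ (see \cite{G06}) gives
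\begin{equation}\label{ft}
\partial_tf=-\dot f^{ij}\nabla_i\nabla_j\Psi-\Psi\,(Pf^2+\kappa Q).
\end{equation}

\subsection{Graphical representation}
The surface $M_0$ bounds a convex body, which lies in an open hemisphere if $\kappa=1$ \cite{dCW}. Take polar coordinates about an interior point $e$, and let $\sigma,D$ be the metric and connection of $\Sp^2$. Let $s_\kappa(u)$ be $u$, $\sin u$ or $\sinh u$ for $\kappa=0,1,-1$. Define
\begin{gather*}
\varphi=s_\kappa'(u)/s_\kappa(u),\qquad N=1/s_\kappa(u)=\sqrt{\varphi^2+\kappa},\qquad r=D^2\varphi+\varphi\sigma,\\
\gamma=\sigma+N^{-2}d\varphi\otimes d\varphi,\qquad v=\sqrt{1+N^{-2}|D\varphi|^2}.
\end{gather*}
If $d\chi=N\,du$, the usual formulas for a radial graph \cite{G06} read $v\W=\varphi I-N\gamma^{-1}D^2\chi$ and $\partial_tu=v\Psi$. Since $d\varphi=-N\,d\chi$ and $dN=-\varphi\,d\chi$, they become
\begin{equation}\label{graph}
g=N^{-2}\gamma,\qquad \W=v^{-1}\gamma^{-1}r,\qquad \partial_t\varphi=-N^2v\,\Psi .
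\end{equation}
This scalar parabolic equation is equivalent to the flow, and it has a solution for a short time. At the extrema of $u$ we have $v=1$, so
\begin{equation}\label{C0}
\min\Psi\le(\min u)',\ (\max u)'\le\max\Psi .
\end{equation}

Strict convexity means $r>0$. Hence $\varphi$ is the support function of a convex body $L_t\subset\mathbb{R}^3$, the polar body. Its boundary point with normal $z\in\Sp^2$ is $y=\varphi z+D\varphi$. The bodies $L_t$ decrease with $t$, and
\begin{equation}\label{C1}
\varphi^2+|D\varphi|^2=|y|^2\le(\max\varphi)^2 .
\end{equation}

\subsection{Regularity}\label{sec:reg}
The first result we quote is Andrews' $C^{2,\beta}$ estimate in two space variables \cite[Theorem 5]{A04}, followed by Schauder theory \cite{Li}.

\begin{thm}\label{reg}
Let $\zeta$ be a smooth solution of $\partial_\tau\zeta=G(D^2\zeta,D\zeta,\zeta,z,\tau)$ on $\Sp^2\times(\tau_0,\tau_1)$, $\tau_1\le\infty$, which is bounded in $C^2(\Sp^2)$. Suppose that over each coordinate cylinder of a fixed size the jets of $\zeta$ lie in a convex set on which $G$ is elliptic and $G$ and all its derivatives are bounded, with constants independent of the cylinder. Then for each $\epsilon>0$ all derivatives of $\zeta$ are bounded for $\tau\ge\tau_0+\epsilon$.
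\end{thm}

In \eqref{graph} and its rescalings, $\W$ is affine in the Hessian. So the required convex sets exist once the (rescaled) principal curvatures lie in a compact subset of $(0,\infty)$.

The second result is the Harnack inequality of Krylov and Safonov \cite{KS}, applied along a chain of cylinders.

\begin{thm}\label{harnack}
Let $\phi>0$ be a smooth solution of $\partial_\tau\phi=A^{kl}D_kD_l\phi+B^kD_k\phi+V\phi$ on $\Sp^2\times[0,1]$, where $\Lambda^{-1}\sigma\le A\le\Lambda\sigma$ and $|B|,|V|\le\Lambda$. Then $\max\phi(\cdot,\frac12)\le C(\Lambda)\min\phi(\cdot,1)$.
\end{thm}

We also use interpolation: a family of tensors on $\Sp^2$ that is bounded in every $C^k$, and is $O(e^{-\delta\tau})$ in $L^1$, is $O(e^{-\delta\tau/2})$ in every $C^k$.

\begin{lem}\label{osc}
Suppose that $g$ and $h$, multiplied by suitable functions of time, are uniformly equivalent to $\sigma$ and bounded in every $C^k$. If $\int_{\Sp^2}w=O(e^{-\delta\tau})$, then $\bar w+\log(\max f/\min f)=O(e^{-\delta\tau/2})$.
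\end{lem}

\begin{proof}
By interpolation, the rescaled $\mathring h$ is $O(e^{-\delta\tau/2})$ in $C^1$. The Codazzi equation $\nabla H=2\operatorname{div}\mathring h$ gives the same bound for the oscillation of $\log H$. Finally, $\log f=\log(H/2)+O(w)$.
\end{proof}

\section{The pinching ratio and the extrema of the speed}

Where $a<b$, let subscripts denote covariant derivatives in a principal frame $e_1,e_2$, with $e_1$ belonging to $a$.

\begin{lem}\label{key}
Where $a<b$,
\begin{equation}\label{wt}
\begin{split}
\partial_tw\le{}&\frac{\alpha\Psi}{f}\dot f^{ij}w_{ij}-\frac{2\alpha\Psi\,(a_2^2+b_1^2)}{b^2(b-a)}+\frac{C\Psi}{f^2}|\nabla w||\nabla h|\\
&-\Psi(b-a)\Big(1+\alpha-\kappa\frac{1-\alpha}{ab}\Big).
\end{split}
\end{equation}
The constant $C$ depends only on $F$, $\alpha$ and an upper bound for $w$.
\end{lem}

\begin{proof}
The variation formula for $\W$ gives
\[
\partial_tw=\frac{\Psi_{11}}a-\frac{\Psi_{22}}b-\Psi(b-a)\Big(1-\frac\kappa{ab}\Big).
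\]
We differentiate $\Psi=b^{-\alpha}f(e^{-w},1)^{-\alpha}$ twice along $e_1$, and $\Psi=a^{-\alpha}f(1,e^{w})^{-\alpha}$ twice along $e_2$. Up to errors $O(\Psi f^{-2}|\nabla w||\nabla h|)$,
\begin{align*}
\frac{\Psi_{11}}a&=\frac{\alpha\Psi}f\dot f^1w_{11}+\frac{\alpha\Psi}{ab}\Big(-b_{11}+(1+\alpha)\frac{b_1^2}b\Big),\\
-\frac{\Psi_{22}}b&=\frac{\alpha\Psi}f\dot f^2w_{22}+\frac{\alpha\Psi}{ab}\Big(a_{22}-(1+\alpha)\frac{a_2^2}a\Big).
\end{align*}
The second derivatives of $F$ occur only in the errors.

The Codazzi equations say that $\nabla_1h_{12}=a_2$ and $\nabla_2h_{12}=b_1$. The second variation of a simple eigenvalue is therefore
\[
b_{11}=\nabla_1\nabla_1h_{22}+\frac{2a_2^2}{b-a},\qquad a_{22}=\nabla_2\nabla_2h_{11}-\frac{2b_1^2}{b-a}.
\]
By the Codazzi, Ricci and Gauss identities, $\nabla_1\nabla_1h_{22}-\nabla_2\nabla_2h_{11}=(\kappa+ab)(b-a)$. Hence
\[
b_{11}-a_{22}=(\kappa+ab)(b-a)+\frac{2(a_2^2+b_1^2)}{b-a}.
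\]
Substitute this and use $\frac2{b-a}-\frac{1+\alpha}b\ge\frac{2a}{b(b-a)}$.
\end{proof}

\begin{prop}\label{ode}
The function $\bar w$ is non-increasing, so \eqref{PQ} holds uniformly on $[0,T)$. Moreover,
\begin{gather}
\bar w'\le-\Psi(b-a)\Big(1+\alpha-\kappa\frac{1-\alpha}{ab}\Big)\le-c\,(\min f)^{1-\alpha}\,\bar w,\label{odew}\\
(\max f)'\le-\Psi(Pf^2+\kappa Q),\qquad(\min f)'\ge-\Psi(Pf^2+\kappa Q).\label{odef}
\end{gather}
If $T<\infty$, then $f$ does not stay in a compact subset of $(0,\infty)$.
\end{prop}

\begin{proof}
At a positive maximum of $w$, \eqref{wt} gives the first inequality in \eqref{odew}. At almost every time with $\bar w=0$ we have $\bar w'=0$. Since $\kappa(1-\alpha)\le0$, it follows that $\bar w$ is non-increasing. The second inequality then follows from $b-a\ge aw\ge cfw$. The inequalities \eqref{odef} come from \eqref{ft}.

Suppose that $T<\infty$ and $f\asymp1$. Then $N\ge c$, by \eqref{C0} if $\kappa\le0$ and trivially if $\kappa=1$. By \eqref{C1} and \eqref{graph}, $\varphi$ is bounded in $C^2$. Theorem \ref{reg} gives a smooth strictly convex limit at time $T$. The flow can be restarted from this limit, contrary to maximality.
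\end{proof}

\section{Flow in Euclidean space}

Let $\rho'=\rho^\alpha$ with $\rho(0)=1$, and put $\tau=\log\rho$ and $\tilde f=\rho f$. Then \eqref{odew} and \eqref{odef} become
\begin{equation}\label{odeE}
\begin{gathered}
\frac{d\bar w}{d\tau}\le-c\,(\min\tilde f)^{1-\alpha}\,\bar w,\\
\frac d{d\tau}\max\log\tilde f\le1-P\tilde f^{1-\alpha},\qquad
\frac d{d\tau}\min\log\tilde f\ge1-P\tilde f^{1-\alpha}.
\end{gathered}
\end{equation}

\subsection{Long time existence}
If $\alpha<1$, then $P\asymp1$ and \eqref{odeE} give $\tilde f\asymp1$, and hence $\bar w\le Ce^{-\delta\tau}$. If $\alpha=1$, we first get $\bar w\le Ce^{-\delta\tau}$. Then $1-P$ is integrable in $\tau$ by \eqref{PQ}, and again $\tilde f\asymp1$. In both cases $T=\infty$ by Proposition \ref{ode}.

By \eqref{C0}, $u\asymp\rho$. So $\tilde\varphi=\rho\varphi=\rho/u\asymp1$, and $\tilde\varphi$ is bounded in $C^2$ by \eqref{C1} and \eqref{graph}. It satisfies
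\[
\partial_\tau\tilde\varphi=\tilde\varphi-\tilde\varphi^2v\,f\big(v^{-1}\gamma^{-1}(D^2\tilde\varphi+\tilde\varphi\sigma)\big)^{-\alpha},
\]
where $v$ and $\gamma$ are unchanged by the scaling. By Theorem \ref{reg}, $\tilde\varphi$ is bounded in every $C^k$.

\subsection{Convergence}
We claim that $\tilde f=1+O(e^{-\delta\tau})$, after multiplying $\rho$ by a constant if $\alpha=1$.

If $\alpha<1$, then by \eqref{odeE} the function $m=\max|\log\tilde f|$ satisfies $dm/d\tau\le-cm+Ce^{-\delta\tau}$. This proves the claim. If $\alpha=1$, then for a suitable $C$ the function $\max\log\tilde f+Ce^{-\delta\tau}$ decreases and $\min\log\tilde f-Ce^{-\delta\tau}$ increases. Their difference tends to zero exponentially, by Lemma \ref{osc}. So $\tilde f$ converges exponentially to a positive constant, which we absorb into $\rho$.

Thus $\Psi=\rho'\,(1+O(\rho^{-\delta}))$, and we may assume $\delta<1$. Integrating \eqref{C0} gives $u/\rho=1+O(\rho^{-\delta})$. Interpolation extends this to every $C^k$, and Theorem \ref{thmE} is proved.\qed

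\smallskip
The parametrizations $X/\rho$ also converge exponentially. Indeed, in the time $\tau$ the direction $X/|X|$ follows a vector field on $\Sp^2$ which is a smoothly bounded multiple of $D\tilde\varphi$.

\section{Flow in hyperbolic space}\label{sec:H}

\subsection{Decay of the curvature}
The right side of \eqref{odef} is now $f^{-\alpha}(Q-Pf^2)$. It is negative for large $f$ and positive for small $f$. Hence $f\asymp1$ and $T=\infty$.

Put $m=\max|f-1|$ and $E=m+\bar w$, so that $|\lambda_i-1|\le CE$. By \eqref{PQ}, \eqref{odew} and \eqref{odef},
\[
\bar w'\le-c\bar w,\qquad m'\le-cm+C\bar w^2 .
\]
So $E$ decays at some exponential rate. To find the sharp rate, expand the right sides of \eqref{odew} and \eqref{odef} at $a=b=1$:
\begin{gather*}
\Psi(b-a)\Big(1+\alpha+\frac{1-\alpha}{ab}\Big)=2w+O(E^2),\\
f^{-\alpha}(Q-Pf^2)=-2(f-1)+O(E^2).
\end{gather*}
It follows that
\begin{equation}\label{E}
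E'\le-2E+CE^2 .
\end{equation}
Since $E$ is integrable, $E\le Ce^{-2t}$. In the original time, this is the curvature estimate of Theorem \ref{thmH}.

\subsection{Convergence}
Put $s=e^{-2t}$ and write $\varphi=\coth u=1+s\zeta$. Since $\Psi=1+O(s)$, \eqref{C0} shows that $u-t$ is bounded. Hence $\zeta\asymp1$.

By \eqref{graph}, $r\ge va\gamma\ge a\sigma$. So $D^2\varphi\ge(a-\varphi)\sigma\ge-Cs\,\sigma$, that is, $D^2\zeta\ge-C\sigma$. Integrating along great circles gives $|D\zeta|\le C$. With $n=\zeta(2+s\zeta)$, we have $N^2=sn$ and
\begin{equation}\label{Hform}
\begin{gathered}
v^2=1+s|D\zeta|^2/n,\qquad\gamma=\sigma+s\,d\zeta\otimes d\zeta/n,\\
\W=v^{-1}\gamma^{-1}\big(\sigma+s(D^2\zeta+\zeta\sigma)\big).
\end{gathered}
\end{equation}
As $\W=I+O(s)$, it follows that $|D^2\zeta|\le C$.

Equation \eqref{graph} now reads
\[
\partial_t\zeta=2\zeta-nv\,f(\W)^{-\alpha}.
\]
By \eqref{Hform}, the right side is a smooth function of $(D^2\zeta,D\zeta,\zeta,s)$ near $s=0$, and it vanishes identically at $s=0$. It therefore equals $2sG$ with $G$ smooth. In the time $\tau=-s$ the equation becomes
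\begin{equation}\label{finite}
\partial_\tau\zeta=G(D^2\zeta,D\zeta,\zeta,s),\qquad \frac{\partial G}{\partial\zeta_{ij}}\Big|_{s=0}=\frac{\alpha\zeta}2\,\sigma^{ij}.
\end{equation}
This equation is uniformly parabolic on the \emph{finite} interval $-s_0<\tau<0$, for small $s_0$, and its solution is bounded in $C^2$. By Theorem \ref{reg}, all derivatives of $\zeta$ are bounded up to $\tau=0$. So $\zeta$ converges in $C^\infty$ to a smooth function $\zeta_\infty>0$. Since
\[
u-t=\tfrac12\log(2/\zeta+s),
\]
Theorem \ref{thmH} is proved.\qed

\section{Flow in the sphere}

Here $\kappa=\alpha=1$ and $\Psi=1/f$. The inequalities \eqref{odef} become
\begin{equation}\label{odeS}
(\max f^2)'\le-2(Q+Pf^2),\qquad(\min f^2)'\ge-2(Q+Pf^2).
\end{equation}
The first shows that $T<\infty$ and $f\le C$. Then $\liminf_{t\to T}\min f=0$ by Proposition \ref{ode}, and the second gives
\begin{equation}\label{minf}
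\min f\le C\Theta,\qquad\text{where }\Theta=\sqrt{2(T-t)}.
\end{equation}

View $\Sp^3$ as a subset of $\mathbb{R}^4=e^\perp\oplus\mathbb{R}e$, so that
\[
X=\frac{z+\varphi e}{N},\qquad\nu=\frac{y-e}{\sqrt{1+|y|^2}}.
\]
By \eqref{C1}, $y$, $N$, $v$ and $\gamma$ are bounded. Let $\LL=\partial_t-\Psi^2\dot f^{ij}\nabla_i\nabla_j$, in the parametrization \eqref{flow}. We have
\begin{gather*}
\nabla_i\nabla_jX=-h_{ij}\nu-g_{ij}X,\qquad \partial_t\nu=-\nabla\Psi-\Psi X,\\
\nabla_i\nabla_j\nu=\nabla h_{ij}-h_{ij}X-h_i^kh_{kj}\nu .
\end{gather*}
Together with \eqref{ft}, these give
\begin{equation}\label{L}
\LL\Psi=(P+Q\Psi^2)\Psi,\qquad\LL X=2\Psi\nu+Q\Psi^2X,\qquad\LL\nu=P\nu .
\end{equation}

\subsection{Bounds for the speed}
Let $d(t)$ be the diameter of $L_t$.

\begin{lem}\label{tso}
The body $L_t$ contains a ball of radius $c\,d(t)$, and $f\ge c\,d(t)$.
\end{lem}

\begin{proof}
By \eqref{graph} and pinching, the two eigenvalues of $r$ have bounded ratio. Let $\vartheta$ be the polar angle from a point $z_0\in\Sp^2$. Integrating by parts along meridians gives
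\[
\varphi(z_0)+\varphi(-z_0)=\frac1{2\pi}\int_{\Sp^2}r(\partial_\vartheta,\partial_\vartheta)\asymp\int_{\Sp^2}\operatorname{tr}r .
\]
So all widths of $L_t$ are comparable to $d(t)$. By John's theorem, $L_t$ lies between an ellipsoid and its dilate by the factor $3$. This gives the ball.

Fix $t_1$, and let $y_0$ be the centre of such a ball in $L_{t_1}$. Put
\[
q=\langle X,e-y_0\rangle=(\varphi-\langle y_0,z\rangle)/N .
\]
The bodies are nested, so $q\ge2\epsilon$ on $[0,t_1]$, with $\epsilon=c\,d(t_1)$. At time $t_1$ we also have $q\le d(t_1)$. By \eqref{L}, $\LL q\ge-C\Psi+Q\Psi^2q$. Hence, at a spatial maximum of $Z=\Psi/(q-\epsilon)$,
\[
\partial_t\log Z\le\frac{\LL\Psi}\Psi-\frac{\LL q}{q-\epsilon}\le P+CZ-\epsilon Q(q-\epsilon)Z^2\le C+CZ-c\,\epsilon^2Z^2 .
\]
Since $\epsilon\le C$ and $Z\le C/\epsilon$ initially, we get $Z\le C/\epsilon^2$. At time $t_1$ this gives $\Psi\le C/d(t_1)$.
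\end{proof}

By Lemma \ref{tso} and \eqref{minf}, $d\le C\Theta$. So $L_t$ shrinks to a point $y_\infty$, and $\varphi\to\langle y_\infty,z\rangle$ uniformly. The regions enclosed by $M_t$ therefore exhaust the hemisphere $\langle X,e-y_\infty\rangle>0$.

Discard an initial time interval, and take $e$ to be the centre of this hemisphere. The preceding estimates apply to the new $e$, and now $\varphi$ decreases to $0$. At a maximum of $\varphi$, \eqref{graph} gives $f\le\varphi$, and hence $(\max\varphi^2)'\le-2$. Since $0\in L_t$, we conclude that
\begin{equation}\label{size}
\Theta\le\max\varphi\le d\le C\Theta .
\end{equation}

\begin{lem}\label{two}
We have $f\asymp\Theta$.
\end{lem}

\begin{proof}
The lower bound follows from Lemma \ref{tso} and \eqref{size}. For the upper bound, fix $t_1$ near $T$ and put $\Theta_1=\Theta(t_1)$. On the interval $J=[2t_1-T,t_1]$, the bodies $L_t$ lie between two fixed concentric balls with radii comparable to $\Theta_1$. Let $y_0$ be their centre. We use $\xi=(y-y_0)/|y-y_0|\in\Sp^2$ as a new coordinate on $M_t$.

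The point $\xi$ is a fixed function of $\nu$, with first and second derivatives $O(\Theta_1^{-1})$ and $O(\Theta_1^{-2})$. Radial projection of $\partial L_t$ scales lengths by a factor comparable to $\Theta_1^{-1}$, and $d\nu=\W$ scales them by a factor comparable to $f$. So, in local coordinates on $\Sp^2$,
\[
\Psi^2\dot f^{ij}\nabla_i\xi^k\nabla_j\xi^l\asymp\Theta_1^{-2}\sigma^{kl},\qquad|\LL\xi^k|\le C\Theta_1^{-2}.
\]
The second bound uses $\LL\nu=P\nu$ and the chain rule. By the lower bound for $f$, we also have $P+Q\Psi^2\le C\Theta_1^{-2}$.

Rescale $J$ to unit length. In the coordinate $\xi$, the equation for $\Psi$ in \eqref{L} then satisfies the hypotheses of Theorem \ref{harnack}. At the midpoint of $J$ we have $\max\Psi\ge c/\Theta_1$, by \eqref{minf}. Hence $\min\Psi\ge c/\Theta_1$ at time $t_1$.
\end{proof}

Put $\tau=-\log\Theta$ and $\tilde\varphi=\varphi/\Theta$. By \eqref{size}, \eqref{C1}, \eqref{graph} and Lemma \ref{two}, $\tilde\varphi$ is bounded in $C^2$. It satisfies
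\[
\partial_\tau\tilde\varphi=\tilde\varphi-N^2v\big/f\big(v^{-1}\gamma^{-1}(D^2\tilde\varphi+\tilde\varphi\sigma)\big),
\]
where $N,v,\gamma$ are smooth functions of $e^{-\tau}\tilde\varphi$ and $e^{-\tau}D\tilde\varphi$. By Theorem \ref{reg}, $\tilde\varphi$ is bounded in every $C^k$.

\subsection{Convergence}

\begin{lem}\label{Lp}
There is $p$ such that $\int_{M_t}w^p\le C\Theta^\delta$.
\end{lem}

\begin{proof}
Put $\eta=|\nabla h|/f$. By the Codazzi equations, the components of $\nabla h$ are $a_2$, $b_1$, $a_1=a(b_1/b-w_1)$ and $b_2=b(a_2/a+w_2)$. Thus
\[
\eta^2\le Cf^{-2}(a_2^2+b_1^2)+C|\nabla w|^2 .
\]
Since $b-a\le Cfw$ and $w\le C$, Lemma \ref{key} and Young's inequality give
\[
w\,\LL w\le\Psi^2\big(C|\nabla w|^2-c\,\eta^2\big)\qquad\text{where }w>0 .
\]

Take $p=4l+2$ with $l\ge1$. The function $w^2$ is smooth, so $w^p$ is smooth, and $\LL w^p=0$ at umbilics. The area element grows at the rate $\Psi H\le C$, and $|\nabla(\Psi^2\dot f^{ij})|\le C\Psi^2\eta$ by homogeneity. Integrating by parts,
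\begin{align*}
\frac d{dt}\int w^p&=\int\Big(\LL w^p-\nabla_j(\Psi^2\dot f^{ij})\nabla_iw^p+\Psi Hw^p\Big)\\
&\le p\int\Psi^2w^{p-2}\Big(\big(C-c(p-1)\big)|\nabla w|^2-c\,\eta^2+C\eta|\nabla w|\Big)+C\int w^p,
\end{align*}
with $c,C$ independent of $p$. Fix $p$ so large that the bracket in the last line is at most $-c\,\eta^2/2$. By Lemma \ref{two},
\begin{equation}\label{dLp}
\frac d{dt}\int w^p\le C\int w^p-\frac c{T-t}\int w^{p-2}\eta^2 .
\end{equation}

Let $S$ be a trace-free symmetric tensor on a closed surface of Gauss curvature $K$. Integration by parts and the Ricci identity give
\[
2\int K|S|^2=\int\big(|\operatorname{div}S|^2-\nabla_kS_{ij}\nabla_iS_{kj}\big)\le C\int|\nabla S|^2 .
\]
Apply this to $S=w^{2l}\mathring h/H$. Here $K=1+ab\ge1$, $|S|^2\asymp w^p$ and $|\nabla S|^2\le Cw^{p-2}\eta^2$. We obtain $\int w^p\le C\int w^{p-2}\eta^2$. Hence \eqref{dLp} gives
\[
\frac d{dt}\int w^p\le\Big(C-\frac c{T-t}\Big)\int w^p,
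\]
and the lemma follows by integration in time.
\end{proof}

By Lemma \ref{Lp}, we may apply Lemma \ref{osc} to $g$ and $h/\Theta$. This gives $\bar w\le C\Theta^\delta$ and $\max f\le(1+C\Theta^\delta)\min f$. The right sides of \eqref{odeS} are now $-2+O(\Theta^\delta)$. Integrating from $t$ to $T$, where $f$ vanishes, we find
\[
\max f^2\ge\Theta^2(1-C\Theta^\delta),\qquad\min f^2\le\Theta^2(1+C\Theta^\delta).
\]
Therefore $\Psi=\Theta^{-1}(1+O(\Theta^\delta))$. Integrating \eqref{C0} from $t$ to $T$ gives $\pi/2-u=\Theta\,(1+O(\Theta^\delta))$.

The function $(\pi/2-u)/\Theta=\Theta^{-1}\arctan(\Theta\tilde\varphi)$ is bounded in every $C^k$. By interpolation, it converges to $1$ exponentially in every $C^k$. In the original time $\Theta=\sqrt{T-t}$, so Theorem \ref{thmS} is proved.\qed

\section{Proof of Theorem \ref{thmN}}

We keep the notation of \S\ref{sec:H}. By \eqref{graph} and \eqref{Hform}, $e^{-2t}g=\gamma/n$ converges to $\sigma/(2\zeta_\infty)$. A round metric conformal to $\sigma$ is a constant multiple of the pullback of $\sigma$ by a M\"obius map. So the limit can be round only if $\sqrt{\zeta_\infty}$ lies in the span $\mathcal{V}$ of $1,z_1,z_2,z_3$. This span is closed in $C^0(\Sp^2)$.

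Choose a smooth $\bar\zeta>0$ with $\sqrt{\bar\zeta}\notin\mathcal{V}$. Start the flow at a large time $t_0$, from $\zeta=\bar\zeta$. By \eqref{Hform}, the initial surface is strictly convex and $E(t_0)\le Ce^{-2t_0}$. While $E\le1/2$, the constant in \eqref{E} depends only on $F$ and $\alpha$. So $E\le Ce^{-2t}$ for all $t\ge t_0$, with $C$ independent of $t_0$.

The bounds for $\zeta^{\pm1}$, $D\zeta$ and $D^2\zeta$ in \S\ref{sec:H} used only this estimate and the initial bound for $u-t$. They too are independent of $t_0$. Hence $|G|\le C$ in \eqref{finite}, and $|\zeta_\infty-\bar\zeta|\le Ce^{-2t_0}$. For large $t_0$ we conclude that $\sqrt{\zeta_\infty}\notin\mathcal{V}$. Moving the initial time to $0$ only multiplies the limit metric by a constant.\qed

\end{document}
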